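\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\cl}{\mathcal{K}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ct}{ct}

\title{Optimal Bounds for Characterizing and Testing\\ Principal Minor Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Ghosh, Gurjar and Raj proved that two irreducible $n\times n$ matrices with the same principal minors are related by fewer than $2n$ cut-transpose operations. We find the exact bound. Over every field and for every $n\ge 3$, it is $n-2$ when $n\equiv 2\pmod 3$, and $n-3$ otherwise. The proof lists all matrices with the same principal minors as a given irreducible matrix. Up to diagonal similarity, their number is a product of factorials and is at most $(n-1)!$.

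The same description settles the complexity of testing whether two arbitrary matrices have the same principal minors. We give a deterministic algorithm that uses $O(n^2)$ operations over any field, which is optimal. We also show that the problem, previously known to be in $\NC$, is $\NL$-complete over the rationals and over every fixed finite field.
\end{abstract}

\section{Introduction}

Two $n\times n$ matrices $A$ and $B$ over a field are \emph{principal minor equivalent} (PME) if $\det A[S]=\det B[S]$ for every $S\subseteq[n]$. This holds when they are \emph{diagonally similar}, that is, when $B=DAD^{-1}$ for an invertible diagonal matrix $D$. More generally, it holds when they are \emph{diagonally equivalent}, meaning that $A$ is diagonally similar to $B$ or to $B^T$. Principal minors depend only on the irreducible diagonal blocks of a matrix, so the irreducible case is the essential one.

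A \emph{cut} of $A$ is a set $X$ with $2\le |X|\le n-2$ for which $A[X,\comp X]$ and $A[\comp X,X]$ have rank at most one. Following work of Engel and Schneider~\cite{ES80}, Hartfiel and Loewy~\cite{HL84} and Loewy~\cite{Loe86} showed that an irreducible matrix without cuts is determined by its principal minors up to diagonal equivalence.

\paragraph{The cut-transpose operation.}
A cut $X$ allows another operation that preserves principal minors, found by Al Ahmadieh~\cite{Ahm23}:
\begin{equation}\label{eq:ct}
A=\begin{pmatrix}A[X]& p\,q^T\\ \tilde q\,\tilde p^{\,T}& A[\comp X]\end{pmatrix}
\quad\longmapsto\quad
\ct(A,X)=\begin{pmatrix}A[X]& p\,\tilde q^{\,T}\\ q\,\tilde p^{\,T}& A[\comp X]^T\end{pmatrix}.
\end{equation}
A \emph{cut-transpose sequence} of length $k$ from $A$ to $B$ consists of matrices $A=A_0,\dots,A_k$ such that $A_{i+1}=\ct(A_i,X_i)$ for a cut $X_i$ of $A_i$, and $A_k$ is diagonally equivalent to $B$. The main theorem of Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR25} says that two irreducible matrices are PME exactly when there is such a sequence, and that one can take $k<2n$. Special cases had appeared in~\cite{BC16,BCCL21}.

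The paper~\cite{CGGR25} also gives a deterministic polynomial time test for PME. It has up to $n$ levels of recursion, each of which minimizes $O(n^4)$ submodular functions. Later, Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha~\cite{ACGGRS26} placed the problem in $\NC$. These results leave two questions.

\begin{description}
\item[Question 1 (structure).] How many cut-transposes are needed, and how many different matrices do they produce?
\item[Question 2 (complexity).] What is the exact complexity of testing PME?
\end{description}

Our main result gives the optimal length. For $n\ge3$, put
\[
\ell(n)=\begin{cases}n-2&\text{if } n\equiv 2\pmod 3,\\ n-3&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:length}
Let $\F$ be any field and let $n\ge 3$. Two irreducible $n\times n$ matrices over $\F$ are PME if and only if they are joined by a cut-transpose sequence of length at most $\ell(n)$. Moreover, there are two irreducible $n\times n$ PME matrices over $\F$, with entries in $\{0,1\}$, that are joined by no shorter sequence.
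\end{theorem}

The proof uses a canonical tree that displays all cuts of a matrix. Its nodes carry smaller matrices, each of which is \emph{prime}, \emph{brittle} or \emph{circular} (Section~\ref{sec:trees}). The tree also answers the second half of Question~1.

\begin{theorem}\label{thm:count}
Let $A$ be an irreducible $n\times n$ matrix, $n\ge3$. Suppose that the circular nodes of its canonical tree have degrees $k_1,\dots,k_s$, and that exactly $h$ prime nodes carry a matrix that is not diagonally similar to its transpose. Then the matrices PME to $A$ form exactly
\[
2^h\prod_{i=1}^s (k_i-1)!
\]
diagonal similarity classes. This number is at most $(n-1)!$, with equality for the directed $n$-cycle.
\end{theorem}

We turn to Question~2. Running times count field operations, equality tests, and operations on words of $O(\log n)$ bits.

\begin{theorem}\label{thm:time}
Over any field, a deterministic algorithm decides in time $O(n^2)$ whether two given $n\times n$ matrices are PME. If they are, it outputs within the same time, for each irreducible block of size $m\ge3$, the cuts of a cut-transpose sequence of length at most $\ell(m)$.
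\end{theorem}

This is optimal. Changing any entry of the all-ones matrix changes a principal minor of order at most two, so a deterministic test must sometimes read every entry. The output sequence need not be the shortest one for the given pair. For two directed cycles, finding the shortest one amounts to sorting a circular permutation by reversals, which is NP-hard~\cite{SSL03}.

Finally, we sharpen the $\NC$ bound of~\cite{ACGGRS26} to a completeness result for nondeterministic logarithmic space.

\begin{theorem}\label{thm:NL}
Testing PME is $\NL$-complete over $\mathbb Q$ (with entries in binary) and over every fixed finite field.
\end{theorem}

\subsection{Applications}

\paragraph{Polynomial identity testing.}
Let $Y$ be a diagonal matrix of distinct variables. The identity $\det(A+Y)=\det(B+Y)$ says precisely that $A$ and $B$ are PME. The usual randomized test for it evaluates two determinants. Theorem~\ref{thm:time} decides it deterministically in time linear in the input size, a bound that is not known for evaluating even one determinant.

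\paragraph{Determinantal point processes.}
Two kernels on $n$ points, symmetric or not, define the same determinantal point process exactly when they are PME. So this can be checked in time $O(n^2)$. By Theorem~\ref{thm:count}, the process determines an irreducible kernel up to diagonal similarity and at most $(n-1)!$ choices.

\subsection{Proof overview}

We use the characterization of~\cite{CGGR25}, without its length bound, as a black box.

\paragraph{An invariant tree.}
Two PME matrices may have no cut in common. We show that they nevertheless have the same \emph{strong} cuts, those that cross no other cut. The strong cuts are the internal edges of a tree. This is a weighted form of Cunningham's split decomposition of digraphs~\cite{Cun82,CE80}, and we write it in the style of the graph-labelled trees of Gioan and Paul~\cite{GP12}.

\paragraph{Independent choices at the nodes.}
A prime node can only be transposed, and a brittle node cannot change. A circular node has an explicit form, a weighted version of Cunningham's circles of transitive tournaments, and its indices can be put in any cyclic order. These choices are independent and give distinct classes. The resulting count parallels the count of transitive orientations that comes from Gallai's theorem~\cite{Gal67}.

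\paragraph{The length of a sequence.}
Working outwards from a root, a node of degree $k$ can be corrected in $k-2$ steps, and these numbers add up to $n-2$. One step can be saved at the root unless it is a circular node of degree five. This uses a variant of Bafna and Pevzner's induction for the reversal diameter~\cite{BP96}. Paths of circular nodes of degree five give the lower bound.

\paragraph{The algorithms.}
To compute the tree we fix two indices. The largest cuts avoiding both are found by partition refinement, and the cuts separating them are the closed sets of an auxiliary digraph. This scheme comes from algorithms for modular and unweighted split decomposition~\cite{EGMS94,MS94,JLM10}. A related description of matrix cuts by 2-SAT appears in~\cite{ACGGRS26}. We carry out the scheme over any field and for any pattern of zeros. The two trees are then compared node by node, after shortest cycles have been used to fix a scalar on each edge.

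\section{Notation and Preliminaries}\label{sec:prelim}

Rows and columns of $A$ are indexed by a set $V$ of size $n$. We write $A[X,Y]$ for a submatrix and $A[X]$ for $A[X,X]$. The digraph $G_A$ has an arc $i\to j$ when $i\ne j$ and $A[i,j]\neq0$. The matrix is \emph{irreducible} if $G_A$ is strongly connected. We write $A\sim B$ for diagonal similarity and $A\equiv B$ for PME. Let $\cl(A)$ be the set of diagonal similarity classes of matrices PME to $A$.

\subsection{Splits and flips}

A \emph{split} of $A$ is a nonempty proper subset $X\subset V$ for which $A[X,\comp X]$ and $A[\comp X,X]$ have rank at most one. Thus a split is a cut, a singleton, or the complement of a singleton. For a split $Y$ of an irreducible matrix $A$, define the \emph{flip} $A^Y=\ct(A,\comp Y)$ by~\eqref{eq:ct}. So $Y$ is the side that gets transposed.

The following facts are immediate from~\eqref{eq:ct}. The diagonal similarity class of $A^Y$ depends only on $Y$ and the class of $A$, and not on the rank-one factorizations. We have $(A^Y)^Y\sim A$ and $A^{\comp Y}\sim (A^Y)^T$. If $|Y|=1$, then $A^Y\sim A$.

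\begin{lemma}[{\cite[Theorem~1.1]{CGGR25}}]\label{lem:CGGR}
Two irreducible matrices over a field are PME if and only if they are joined by a cut-transpose sequence.
\end{lemma}

\begin{lemma}[{\cite{Ahm23}; see \cite[Section~2.2]{CGGR25}}]\label{lem:blocks}
We have $A\equiv B$ if and only if $G_A$ and $G_B$ have the same strongly connected components, as vertex sets, and $A[S]\equiv B[S]$ for each component $S$.
\end{lemma}

\begin{observation}\label{obs:cycle}
Let $M$ have zero diagonal and let $e$ be an index. The least size of a set $S\ni e$ with $\det M[S]\ne0$ is the length of a shortest cycle through $e$ in $G_M$. If $S$ is the vertex set of such a cycle, then $\det M[S]$ is $(-1)^{|S|-1}$ times the product of the entries along it.
\end{observation}

Indeed, every nonzero term of $\det M[S]$ contains a cycle through $e$. A shortest cycle through $e$ is determined by its vertex set, since it visits the vertices in order of distance from $e$.

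\subsection{The canonical tree}\label{sec:trees}

Sets $X,Y\subseteq V$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $\comp{X\cup Y}$ are all nonempty. A split is \emph{strong} if it crosses no split. Cyclic orders are oriented, so $k$ points have $(k-1)!$ of them. An \emph{interval} is a nonempty proper set of consecutive points.

A \emph{tree on $V$} has leaf set $V$, and its other vertices, called \emph{nodes}, have degree at least three. An edge joining two nodes is \emph{internal}. Each edge divides $V$ into two \emph{sides}. Let $E(v)$ be the set of edges at a node $v$, and let $k_v=|E(v)|$. Counting edges gives
\begin{equation}\label{eq:degrees}
\sum_v (k_v-2)=n-2.
\end{equation}
When $v$ is understood, the \emph{branch} $V_e$ is the set of leaves reached from $v$ through $e\in E(v)$, and $V_F=\bigcup_{e\in F}V_e$. A set that crosses no side of an edge is a union of branches at some node.

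We use the following classical theorem on symmetric crossing families.

\begin{lemma}[\cite{CE80}; see also~\cite{BHR12}]\label{lem:CE}
Let $|V|\ge3$. Let $\mathcal S$ be a family of nonempty proper subsets of $V$ that contains all singletons, is closed under complements, and contains $X\cap Y$ whenever $X,Y\in\mathcal S$ cross. Then the members of $\mathcal S$ that cross no member are the sides of the edges of a unique tree on $V$. At each node $v$, consider the sets $F\subset E(v)$ with $2\le|F|\le k_v-2$. Then $V_F\in\mathcal S$ holds for none of them, for all of them, or exactly for those that are intervals of some cyclic order on $E(v)$.
\end{lemma}

The splits of an irreducible matrix $A$ form such a family. To see this, recall that $\rho(X)=\rank A[X,\comp X]$ is submodular (see~\cite[Section~4]{CGGR25}). It is positive on nonempty proper subsets. For crossing splits we have $\rho(X\cap Y)+\rho(X\cup Y)\le2$, and hence $\rho(X\cap Y)=1$. The same holds for $A^T$. We call the resulting tree the \emph{canonical tree} $T(A)$.

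An irreducible matrix of size $k\ge3$ is \emph{prime} if it has no cut. For $k\ge4$, it is \emph{brittle} if every nonempty proper subset is a split, and \emph{circular} if its splits are exactly the intervals of a cyclic order.

\section{Characterization of Principal Minor Equivalence Classes}

\subsection{Labelled trees}

\begin{definition}
A \emph{labelling} of a tree $T$ on $V$ assigns to each node $v$ a matrix $M_v$ with zero diagonal, indexed by $E(v)$. It \emph{represents} $A$ if
\begin{equation}\label{eq:path}
A[i,j]=\prod_{l=1}^s M_{v_l}[e_{l-1},e_l]
\end{equation}
whenever $i,e_0,v_1,e_1,\dots,v_s,e_s,j$ is the path between two distinct leaves.
\end{definition}

Note that each side of each edge is then a split of $A$. A \emph{rescaling} at an internal edge $e=uv$ multiplies column $e$ of $M_u$ by a nonzero scalar and divides row $e$ of $M_v$ by the same scalar. It does not change the products~\eqref{eq:path}.

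\begin{lemma}\label{lem:label}
Let $A$ be irreducible, and let $T$ be a tree on $V$ all of whose sides are splits of $A$.
\begin{enumerate}
\item Some labelling of $T$ represents $A$.
\item In any such labelling, each $M_v$ is irreducible, and $F$ is a split of $M_v$ if and only if $V_F$ is a split of $A$.
\item Any two such labellings differ by rescalings.
\end{enumerate}
\end{lemma}

\begin{proof}
For each side $X$, choose an arc $a(X)\to b(X)$ of $G_A$ that leaves $X$. For distinct $e,f\in E(v)$, put
\begin{equation}\label{eq:label}
M_v[e,f]=\frac{A[a(V_e),b(\comp{V_f})]}{c_f},\qquad
c_f=\begin{cases}A[a(\comp{V_f}),b(\comp{V_f})]&\text{if $f$ is internal,}\\1&\text{otherwise.}\end{cases}
\end{equation}
On the path in~\eqref{eq:path}, let $a_l\to b_l$ be the arc chosen for the side of $e_l$ that contains $i$. Then $a_0=i$ and $b_s=j$. For $1\le l<s$, the rank condition at $e_l$ gives
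\[
A[a_{l-1},j]=\frac{A[a_{l-1},b_l]}{A[a_l,b_l]}\,A[a_l,j].
\]
Combining these equations proves~\eqref{eq:path}, and hence the first part.

For the second part, fix $v$. For $i\in V_e$, let $g_e[i]$ and $h_e[i]$ be the products of label entries along the paths from $i$ to $v$ and from $v$ to $i$, with $v$ itself excluded. Then
\begin{equation}\label{eq:block}
A[V_e,V_f]=M_v[e,f]\,g_eh_f^T\qquad(e\ne f).
\end{equation}
All the vectors $g_e,h_e$ are nonzero because $A$ is irreducible. Hence $\rank M_v[F,\comp F]=\rank A[V_F,\comp{V_F}]$ for every $F$. This gives both assertions.

For the third part, use induction on the number of nodes. With one node the labelling is unique. Otherwise, take a node $v$ with only one internal edge $e$, and let $X$ be the set of leaves adjacent to $v$. The matrix $A$ determines $M_v[X]$. By~\eqref{eq:block}, it also determines row $e$ and column $e$ of $M_v$, each up to a nonzero scalar. After two rescalings the labellings therefore agree at $v$, and so they have the same $g_e$ and $h_e$. Delete $X$ and regard $v$ as a leaf. Both labellings now represent the same matrix. Its digraph is $G_A$ with $X$ contracted, so it is irreducible and induction applies.
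\end{proof}

In particular, every label of $T(A)$ is prime, brittle or circular, and we give the node the same name. By~\eqref{eq:block}, replacing a label by a diagonally similar matrix changes the represented matrix by a diagonal similarity. Conversely, every diagonal similarity of $A$ is obtained by conjugating the labels at their leaf indices.

\begin{lemma}\label{lem:move}
Let $(M_v)$ represent an irreducible matrix $A$, and let $F$ be a split of one label $M_v$. Replace $M_v$ by $M_v^F$, transpose all labels reached from $v$ through edges of $F$, and keep the other labels. The result represents $A^{V_F}$ up to diagonal similarity.
\end{lemma}

\begin{proof}
First let $F=\{e\}$ and $Y=V_e$. By~\eqref{eq:block}, we have $A[\comp Y,Y]=p\,h_e^T$ and $A[Y,\comp Y]=g_e\tilde p^{\,T}$, where $p$ and $\tilde p$ do not depend on the labels beyond $e$. Transposing those labels transposes $A[Y]$ and exchanges $g_e$ with $h_e$. This is exactly~\eqref{eq:ct}. The case $|\comp F|=1$ follows by transposing everything.

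If $F$ is a cut, use Lemma~\ref{lem:label} to represent $M_v$ by a tree with two nodes, whose internal edge has sides $F$ and $\comp F$. Substitute this tree for $v$. Now apply the first case to the new edge, both for $A$ and for $M_v$.
\end{proof}

Root the tree at a leaf $r$, and let $e_v$ be the edge from $v$ towards $r$. The next lemma shows that one principal minor per node controls the rescalings.

\begin{lemma}\label{lem:rigid}
Let $(M_v)$ and $(N_v)$ be labellings of one tree that represent the same irreducible matrix. Suppose that, whenever $e_v$ is internal, there is a set $S_v\ni e_v$ with $\det M_v[S_v]=\det N_v[S_v]\ne0$. Then $M_v\sim N_v$ for all $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:label}, we have $N_v=D_vM_vD'_v$ for invertible diagonal matrices that come from rescalings. Put $\delta_v(e)=D_v[e,e]D'_v[e,e]$. Then $\delta_v(e)=1$ on leaf edges, and $\delta_u(e)\delta_v(e)=1$ on each internal edge $e=uv$. The hypothesis says that $\prod_{e\in S_v}\delta_v(e)=1$. Induction from the leaves towards $r$ gives $\delta_v(e)=1$ everywhere. Thus $D'_v=D_v^{-1}$.
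\end{proof}

\subsection{Prime, brittle and circular matrices}

All matrices in this subsection have zero diagonal. A \emph{star} is a matrix $M$ with an index $c$ such that, for $i\neq j$, we have $M[i,j]\ne0$ exactly when $c\in\{i,j\}$.

\begin{definition}
Let $\omega$ be a cyclic order, and give each index $i$ two scalars $w_i\neq0$ and $t_i$. Let $(i,j)_\omega$ be the set of indices met strictly between $i$ and $j$ when moving forward from $i$. The \emph{cyclic matrix} $C(\omega;w,t)$ has the off-diagonal entries
\[
C(\omega;w,t)[i,j]=w_i\prod_{l\in(i,j)_\omega}t_l .
\]
We put $\tau=\prod_i t_i$, and write $i+1$ for the successor of $i$.
\end{definition}

For example, $w=1$ and $t=0$ give a directed cycle. The out-neighbours of $i$ in a cyclic matrix always form an interval that starts at $i+1$.

\begin{lemma}\label{lem:cyclic}
Let $M=C(\omega;w,t)$ have size $k\ge4$.
\begin{enumerate}
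\item Every interval $Y$ is a split, and $M^Y\sim C(\omega';w,t)$, where $\omega'$ is $\omega$ with $Y$ reversed. Likewise, $M^T\sim C(\omega';w,t)$ when $\omega'$ is the reverse of $\omega$.
\item If $\tau\ne1$, then $M$ is circular and $M\not\sim M^T$.
\item If $\tau=1$, then $M[i,j]=x_iy_j$ for $i\ne j$, with all $x_i,y_j$ nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\comp Y$. Let $\alpha_i$ and $\beta_i$ be the products of the $t_l$ over the indices before and after $i$ in its own interval, $X$ or $Y$. If $i$ and $j$ lie in different intervals, then $M[i,j]=w_i\beta_i\alpha_j$. So $Y$ is a split. Comparing entries gives
\[
\begin{array}{c|ccc}
& i\in X,\ j\in Y& i\in Y,\ j\in X& i,j\in Y\\ \hline
M^Y[i,j]& w_i\beta_i\,w_j\beta_j&\alpha_i\alpha_j& w_j\prod_{l\in(j,i)_\omega}t_l\\
C(\omega';w,t)[i,j]& w_i\beta_i\,\beta_j& w_i\alpha_i\alpha_j& w_i\prod_{l\in(j,i)_\omega}t_l
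\end{array}
\]
and the two matrices agree on $X\times X$. They are therefore conjugate by the diagonal matrix with entries $1$ on $X$ and $w_i$ on $Y$. The last column of the table also proves the assertion about $M^T$.

A nonempty proper set that is not an interval contains two indices $i,l$ whose successors lie outside it. The minor with rows $i,l$ and columns $i+1,l+1$ equals $w_iw_l(1-\tau)$. So $M$ is circular if $\tau\ne1$. Suppose that $M\sim M^T$. Then $M[i+1,i]\neq0$ for all $i$, so all $t_l$ are nonzero. For $i,j,l$ in cyclic order, the definition gives
\[
M[i,l]M[l,j]M[j,i]=\tau\, M[i,j]M[j,l]M[l,i].
\]
The two triple products are nonzero, and they are equal because $M\sim M^T$. Hence $\tau=1$.

For the last part, number the indices $1,\dots,k$ along $\omega$. Take $x_i=w_i/(t_1\cdots t_i)$ and $y_j=t_1\cdots t_{j-1}$.
\end{proof}

The following converse is proved in Appendix~\ref{app:interval}.

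\begin{lemma}\label{lem:interval}
Let $M$ be irreducible of size at least four, and suppose that every interval of $\omega$ is a split. Then $M$ is a star, or, after possibly reversing $\omega$, all entries $M[i,i+1]$ are nonzero. Whenever these entries are nonzero, $M=C(\omega;w,t)$ with
\[
w_i=M[i,i+1],\qquad t_i=M[i-1,i+1]/M[i-1,i].
\]
\end{lemma}

\begin{lemma}\label{lem:local}
Let $M$ be irreducible of size $k\geq 3$.
\begin{enumerate}
\item If $M$ is prime, then $\cl(M)$ consists of the classes of $M$ and $M^T$.
\item If $M$ is brittle, then $\cl(M)$ has one element.
\item If $M$ is circular, then $M=C(\omega;w,t)$ with $\tau\neq1$. The $(k-1)!$ matrices $C(\omega';w,t)$ lie in distinct classes, and these are all the classes in $\cl(M)$.
\end{enumerate}
In each case, every matrix PME to $M$ has the same type as $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CGGR}, it suffices to see what flips and transposition do. This gives the first part at once.

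A brittle matrix is a star or has off-diagonal entries $x_iy_j$, by Lemmas~\ref{lem:interval} and~\ref{lem:cyclic}. In the second case, flipping $Y$ is conjugation by the diagonal matrix with entries $y_i/x_i$ on $Y$ and $1$ elsewhere. For a star with centre $c\notin Y$, use the entries $M[c,i]/M[i,c]$ instead. Taking $Y$ to be the complement of a single index (the centre, for a star) shows that $M\sim M^T$. The remaining flips of a star are covered by $M^{\comp Y}\sim(M^Y)^T$.

Stars and matrices with entries $x_iy_j$ are brittle. So a circular matrix is cyclic with $\tau\ne1$. By Lemma~\ref{lem:cyclic}, each $C(\omega';w,t)$ is circular, and flips and transposition stay among the classes of these matrices. Every order is reached by exchanging adjacent indices. Finally, the splits of $C(\omega';w,t)$ determine $\omega'$ up to reversal, and the two directions give different classes by Lemma~\ref{lem:cyclic}.
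\end{proof}

\subsection{The structure theorem}

\begin{observation}\label{obs:contract}
If an irreducible matrix $A$ is represented on $T$ by prime, brittle and circular labels, then $T(A)$ is obtained from $T$ by contracting edges.
\end{observation}

\begin{proof}
A strong split crosses no side of $T$, so it equals $V_F$ for a split $F$ of some label. In a label of any of the three types, every cut is crossed by another cut. By Lemma~\ref{lem:label}, $F$ is therefore not a cut. So $V_F$ is a side of an edge.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $A$ be irreducible with $n\ge3$, and let $(M_v)$ represent $A$ on $T(A)$. Every $B\equiv A$ has $T(B)=T(A)$. Sending a labelling to the matrix it represents, with the diagonal of $A$, induces a bijection
\[
\prod_v \cl(M_v)\longrightarrow\cl(A).
\]
\end{theorem}

\begin{proof}
Every split $Y$ of $A$ has the form $V_F$ at some node. By Lemmas~\ref{lem:move} and~\ref{lem:local}, $A^Y$ is represented on $T(A)$ by labels that are PME to the old ones and have the same types. Thus $T(A^Y)$ is a contraction of $T(A)$. Since $(A^Y)^Y\sim A$, the converse holds too, and the trees are equal. Transposing $A$ transposes all labels and keeps the tree. By Lemma~\ref{lem:CGGR}, every $B\equiv A$ therefore has the tree $T(A)$ and is represented by labels $N_v\equiv M_v$.

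Next we show that every choice of labels $N_v\equiv M_v$ gives a matrix PME to $A$. Fix a node $v$. We can flip its label by Lemma~\ref{lem:move}, or transpose it by transposing the whole matrix. Either step also transposes the labels in some branches $V_e$. Flipping each of those branches restores them and keeps the class of the label at $v$. So one label can be flipped or transposed on its own, without changing the principal minors of the whole matrix. Now apply Lemma~\ref{lem:CGGR} to each label in turn.

It remains to prove injectivity. Suppose that labellings $(N_v)$ and $(N'_v)$, with $N_v\equiv N'_v\equiv M_v$, give diagonally similar matrices. After conjugating at the leaf indices, they give the same matrix. Let $S_v$ be the vertex set of a shortest cycle through $e_v$ in $G_{N_v}$. Observation~\ref{obs:cycle} and Lemma~\ref{lem:rigid} show that $N_v\sim N'_v$ for all $v$.
\end{proof}

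\begin{proof}[Proof of Theorem~\ref{thm:count}]
The formula follows from Theorem~\ref{thm:structure} and Lemma~\ref{lem:local}. Each node contributes at most $(k_v-1)!$. The inequality $a!\,b!\le(a+b-1)!$ for $a,b\geq1$, together with~\eqref{eq:degrees}, bounds the product by $(n-1)!$. The $(n-1)!$ directed cycles on $V$ are PME and have different digraphs, so they attain the bound.
\end{proof}

\section{Optimal Length of Cut-Transpose Sequences}\label{sec:length}

In this section we prove Theorem~\ref{thm:length}. A list of $m$ entries can be sorted by at most $m-1$ reversals of segments, by putting one entry at a time in its place. We call this \emph{selection sort}. The following refinement is proved in Appendix~\ref{app:sort}.

\begin{lemma}\label{lem:sort}
Let $\omega,\omega'$ be cyclic orders on $k\ge4$ points. Then $\omega$ can be turned into $\omega'$ or its reverse by at most $k-3$ interval reversals if $k\ne5$, and by at most three if $k=5$. The intervals have sizes between $2$ and $k-2$, and they can be found in time $O(k^2)$.
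\end{lemma}

\subsection{The upper bound}\label{sec:upper}

Cut-transposes preserve principal minors, so we only have to construct a short sequence when $A\equiv B$. By Theorem~\ref{thm:structure}, $A$ and $B$ are represented on their common canonical tree by labels $M_v\equiv N_v$. Choose a node $v_0$, of degree other than five if possible.

First we make the label at $v_0$ diagonally equivalent to $N_{v_0}$. If $v_0$ is prime or brittle, this is already true. If it is circular, apply the reversals of Lemma~\ref{lem:sort}. Each is one cut-transpose of the whole matrix, by Lemmas~\ref{lem:move} and~\ref{lem:cyclic}. The cost is at most $k_{v_0}-3$ if $k_{v_0}\ne5$, and at most $k_{v_0}-2$ otherwise. Replacing $B$ by $B^T$ if necessary, we may assume that the label is now diagonally similar to $N_{v_0}$.

Process the other nodes in order of distance from $v_0$. At a node $v$, let $e$ be the edge towards $v_0$. We flip only splits $F$ of the current label with $e\notin F$ and $|F|\ge2$. Since $e$ is internal, $V_F$ is a cut of the current matrix. Flipping it does not affect the nodes already processed. By Lemma~\ref{lem:local}, we can reach the class of $N_v$ as follows.
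\begin{itemize}
\item A brittle node needs no flip.
\item A prime node needs at most one flip, with $F=E(v)\setminus\{e\}$.
\item At a circular node, read the current and target orders as lists of $k_v-1$ entries, starting after $e$. Apply selection sort.
\end{itemize}
In each case we use at most $k_v-2$ cut-transposes. The final matrix is diagonally similar to $B$.

By~\eqref{eq:degrees}, the total is at most $n-3$ unless every node has degree five. In that case $n\equiv2\pmod3$, and the total is at most $n-2$.

\subsection{The lower bound}

Write $n=k_0+3m$ with $k_0\in\{3,4,5\}$. Let the nodes of $T$ form a path $v_0,\dots,v_m$ with degrees $k_0,5,\dots,5$, and let $f_s$ be the edge $v_{s-1}v_s$. Label $v_0$ by a directed cycle. For $s\geq1$, label $v_s$ by the adjacency matrix of the cycle
\[
f_s\to x_s\to f_{s+1}\to y_s\to z_s\to f_s
\]
with the extra arc $z_s\to x_s$. Here $x_s,y_s,z_s$ and $f_{m+1}$ are leaf edges. This label is cyclic, with $w=1$, with $t=1$ at $f_s$, and with $t=0$ elsewhere. So all labels have $\tau=0$, and over every field those of size at least four are circular. Let $A$ be the represented matrix with zero diagonal. The cycles of the labels join into a Hamiltonian cycle of $G_A$, so $A$ is irreducible.

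We claim that $T(A)=T$. Otherwise, by Observation~\ref{obs:contract}, some subpath $v_a,\dots,v_b$ with $a<b$ is contracted to one node of $T(A)$. We may label that node by the matrix $M$ that the subpath represents. This matrix has a cut, so it is brittle or circular. Its digraph has a Hamiltonian cycle, so it is not a star. By Lemma~\ref{lem:interval} it is cyclic.

Let $y$ be the successor of $f_{a+1}$ in the cycle at $v_a$. The out-neighbours of $z_{a+1}$ in $G_M$ are exactly $x_{a+1}$ and $y$. As $M$ is cyclic, they are consecutive and hence joined by an arc. But there is no arc $x_{a+1}\to f_{a+1}$ at $v_{a+1}$, and no arc $y\to f_{a+1}$ at $v_a$. Thus $M[x_{a+1},y]=M[y,x_{a+1}]=0$, a contradiction. This proves the claim.

Define $B$ by keeping all parameters $w,t$ and changing the cyclic orders. At each node of degree five, replace $(1,2,3,4,5)$ by $(1,3,5,2,4)$. If $k_0=4$, replace $(1,2,3,4)$ by $(1,3,2,4)$ at $v_0$. Both matrices have entries in $\{0,1\}$, and $A\equiv B$ by Theorem~\ref{thm:structure}.

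By the same theorem, each class in $\cl(A)$ determines a cyclic order at every circular node. Consider the unordered pairs that are adjacent in these orders. Diagonal equivalence does not change them. By Lemmas~\ref{lem:move} and~\ref{lem:cyclic}, a cut-transpose changes them at no more than one node, where it replaces at most two pairs. At a node of degree five all five pairs must be replaced, which takes three steps. A node of degree four takes one step. So any sequence from $A$ to $B$ has length at least $3m$, $3m+1$ or $3m+3$, for $k_0=3,4,5$ respectively. In each case this equals $\ell(n)$. This completes the proof of Theorem~\ref{thm:length}.

\section{Algorithm for Testing Equivalence in Quadratic Time}

In this section we prove Theorem~\ref{thm:time}. Strongly connected components can be found in time $O(n^2)$, and blocks of size at most two can be compared directly. By Lemma~\ref{lem:blocks}, we may assume that $A$ and $B$ are irreducible and that $n\ge3$.

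\subsection{Splits that separate two indices}

A set of vertices of a digraph is \emph{closed} if no arc leaves it.

\begin{lemma}\label{lem:closed}
Given an irreducible $A$ and distinct indices $r,b$, we can construct in time $O(n^2)$ a digraph $H$ on $V$ whose nonempty proper closed sets are the splits that contain $b$ and avoid $r$. A maximal chain of these splits can be found in the same time.
\end{lemma}

\begin{proof}
Set the diagonal of $A$ to zero. Include the arcs $i\to b$ and $r\to i$ for all $i$. Then we need only consider sets $X$ with $b\in X$ and $r\notin X$. We give arcs that express the condition $\rank A[\comp X,X]\le1$. Adding the corresponding arcs for $A^T$ completes $H$.

Let $d(i)$ be the distance from $r$ to $i$ in $G_A$, and let $r=u_0,\dots,u_k=b$ be a shortest path. For $i\ne r$ put
\[
R[j,i]=\begin{cases}\displaystyle A[j,u_{s}]\,\frac{A[u_{s-1},i]}{A[u_{s-1},u_{s}]}&\text{if } s=d(i)\le k,\\[2mm] 0&\text{if } d(i)>k.\end{cases}
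\]
Include the following arcs:
\begin{enumerate}
\item[(a)] $u_s\to u_{s+1}$ for $s<k$, and $i\to u_{d(i)}$ whenever $d(i)\le k$;
\item[(b)] $u_{s-1}\to j$ whenever $1\le s\le k$ and $A[j,u_s]\neq0$;
\item[(c)] $i\to j$ whenever $i\ne r$ and $A[j,i]\ne R[j,i]$.
\end{enumerate}

Suppose that $X$ is closed under these arcs. Let $t\geq1$ be least with $u_t\in X$. By (a), $u_s\in X$ for $s\ge t$, and $d(i)\ge t$ for $i\in X$. By (b), $A[\comp X,u_s]=0$ for $s>t$. By (c), every column of $A[\comp X,X]$ is then a multiple of $A[\comp X,u_t]$.

Conversely, suppose that $A[\comp X,X]$ has rank one. Its support is a rectangle $I\times J$, and every path from $r$ enters $X$ through this rectangle. So all vertices of $J$ have the same distance $t$ from $r$, and the other vertices of $X$ have larger distance. The path $u_0,\dots,u_k$ can enter $X$ only at $u_t$, and it ends in $X$. Hence $u_s\in X$ exactly when $s\ge t$. This shows that $X$ is closed under (a) and (b). For (c), let $i\in X$ and $j\notin X$. If $d(i)>t$, then $A[j,i]=R[j,i]=0$. If $d(i)=t$, then $A[j,i]=R[j,i]$ because the minor with rows $j,u_{t-1}$ and columns $i,u_t$ vanishes.

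To get a maximal chain, add the strongly connected components of $H$ one at a time, in reverse topological order.
\end{proof}

\subsection{Computing the canonical tree}

Fix $r\in V$. For $i\ne r$, let $\pi(i)$ be the out-neighbour of $i$ with the least distance to $r$, with ties broken by least index. Following $\pi$ always leads to $r$.

\begin{observation}\label{obs:parent}
Let $Y$ be a split that avoids $r$, and let $I\times J$ be the support of $A[Y,\comp Y]$. Then $\pi$ maps $Y\setminus I$ into $Y$, and it maps all of $I$ to a single vertex of $J$.
\end{observation}

Indeed, every path from $Y$ to $r$ passes through $J$. So the vertices of $J$ nearest to $r$ are nearer than every vertex of $Y$, and they are out-neighbours of every vertex of $I$.

We compute $\pi$, and its analogue for $A^T$, once. Their $2n-2$ arcs form a strongly connected spanning subgraph of $G_A$. Thus an arc leaving any given set can be found in time $O(n)$. By~\eqref{eq:label} and~\eqref{eq:degrees}, we can then label a tree in time $O(n^2)$.

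\begin{lemma}\label{lem:divide}
Let $P\subseteq V\setminus\{r\}$ and $j,j'\notin P$ satisfy $\rank A[P,\{j,j'\}]=2$. In time $O(n)$ we can divide $P$ into two nonempty sets so that every split contained in $P$ lies in one of them.
\end{lemma}

\begin{proof}
Let $W\subseteq P$ index the nonzero rows of $A[P,\{j,j'\}]$, and fix $i_0\in W$. From each $i\in P$, follow $i,\pi(i),\pi^2(i),\dots$ up to the first vertex of $W\cup\{r\}$. Put $i$ in the first set if that vertex lies in $W$ and its row in $A[P,\{j,j'\}]$ is proportional to row $i_0$. Otherwise put $i$ in the second set. One traversal of the tree defined by $\pi$ does this for all $i$. Both sets are nonempty because the rank is two.

Let $Y\subseteq P$ be a split, with $I$ as in Observation~\ref{obs:parent}. Since $A[Y,\comp Y]$ has rank one, $W\cap Y$ is either $I$ or empty. In the first case, all walks from $Y$ stop in $I$, whose rows are proportional. In the second case, they all leave $Y$ to the same vertex, and so they stop at the same place.
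\end{proof}

A partition of $V$ into at least three splits defines a tree with a central node whose branches are the parts. We call the label~\eqref{eq:label} of this node the \emph{quotient}. By Lemma~\ref{lem:label}, its splits correspond to the unions of parts that are splits of $A$.

\begin{lemma}\label{lem:tree}
In time $O(n^2)$ we can compute $T(A)$, a labelling that represents $A$, the type of each node, and the cyclic order (up to reversal) at each circular node.
\end{lemma}

\begin{proof}
\emph{Refinement.} We maintain a partition of $V\setminus\{r\}$, initially with one part. For each part $P$, some columns outside $P$ are marked as \emph{checked}. One checked column $j_P$ is recorded such that, on the rows $P$, all checked columns are multiples of it. Initially $r$ is the only checked column. We keep the same data for $A^T$. When a part is divided, both halves inherit its data, and we list their unchecked columns in time $O(n)$.

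To process an unchecked column $j\notin P$, compute $\rank A[P,\{j_P,j\}]$ in time $O(|P|)$. If it is two, divide $P$ by Lemma~\ref{lem:divide}. Otherwise mark $j$ as checked, and set $j_P=j$ if $A[P,j]\ne0$. When nothing is unchecked for $A$ or $A^T$, every part is a split.

As long as some part $Z$ has at least two elements, perform the following \emph{round}. Choose $b\in Z$, divide $Z$ into $\{b\}$ and $Z\setminus\{b\}$, and process columns until none is unchecked. This partitions $Z$ into splits $\{b\},P_1,\dots,P_q$, and every split inside $Z\setminus\{b\}$ lies in some $P_i$. Form the quotient for the partition $\comp Z,\{b\},P_1,\dots,P_q$. By Lemma~\ref{lem:closed}, find a maximal chain of its splits that contain the index $\{b\}$ and avoid the index $\comp Z$. Record $Z$, the new parts, and the subsets of $V$ given by the chain.

Over the whole run there are fewer than $n$ divisions, each costing $O(n)$. Charge a successful check to the pairs $(i,j)$ with $i\in P$. Each pair is charged at most once for $A$ and once for $A^T$. A round increases the number of parts by $q\ge1$, and its quotient and chain cost $O(qn)$. So the total time is $O(n^2)$.

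\emph{The recorded family is maximal.} Any two recorded sets are nested or disjoint. Let $Y$ be a split with $r\notin Y$ and $|Y|\ge2$ that crosses no recorded set. Consider the last round with $Y\subseteq Z$. Then $b\in Y$, since otherwise $Y$ would lie in a new part, which is divided in a later round. As $Y$ crosses no $P_i$, it is a union of new parts. It is also comparable with every member of the chain. The chain is maximal, so $Y$ is recorded.

The recorded sets therefore define a tree $T^*$, rooted at $r$, in which no label has a cut. Every strong split is a side of an edge of $T^*$. So $T(A)$ is obtained by contracting the edges whose sides are not strong.

\emph{Contraction.} We claim that an internal edge $uv$ must be contracted exactly when $k_u=k_v=3$ and a split is formed by one of the other two branches at $u$ together with one of the other two at $v$. Such a split crosses the sides of $uv$, so the condition is sufficient.

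Conversely, suppose that $u$ and $v$ are contracted to a node $x$ of $T(A)$. Then $x$ is brittle or circular. Every branch at $u$ or $v$ is a union of branches at $x$, and it is an interval of them if $x$ is circular. If $k_u\ge4$, then two branches at $u$, chosen to be consecutive in the circular case, give a cut of the label at $u$. This is impossible, so $k_u=3$. Likewise $k_v=3$. The four branches around $uv$ can then be paired into splits in at least two ways. This proves the claim. The condition is checked on a $4\times4$ quotient.

\emph{Types.} Label $T(A)$ by~\eqref{eq:label}. At a node $v$, fix $e\in E(v)$ and find all $f$ for which $\{e,f\}$ is a cut. There are none if $v$ is prime, two if it is circular, and $k_v-1\ge3$ if it is brittle. In the circular case take one such $f$. The chain of splits that contain $f$ and avoid $e$ gives the cyclic order. All this takes time $O(k_v^2)$, which sums to $O(n^2)$.
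\end{proof}

\subsection{The test and its correctness}

\noindent\textbf{Algorithm 1.} The input is a pair of irreducible matrices $A,B$ of size $n\ge3$.
\begin{enumerate}
\item Reject if the diagonals differ or if $T(A)\ne T(B)$. Compute labellings $(M_v)$ for $A$ and $(N_v)$ for $B$. Root the tree at a leaf.
\item For each $v$ with $e_v$ internal, let $S_v$ be the vertex set of a shortest cycle through $e_v$ in $G_{M_v}$. Reject unless a shortest cycle through $e_v$ in $G_{N_v[S_v]}$ exists and has length $|S_v|$. Compute $\mu_v=\det M_v[S_v]/\det N_v[S_v]$ by Observation~\ref{obs:cycle}.
\item Set $\lambda(e)=1$ on leaf edges. On internal edges, working towards the root, set
\begin{equation}\label{eq:lambda}
\lambda(e_v)=\mu_v\prod_{f\in S_v\setminus\{e_v\}}\lambda(f).
\end{equation}
Obtain $N'_v$ from $N_v$ by multiplying row $e_v$ by $\lambda(e_v)$ and dividing each column $f\ne e_v$ by $\lambda(f)$.
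\item Accept if and only if $N'_v\equiv M_v$ for every node $v$.
\end{enumerate}

\begin{lemma}
Algorithm 1 accepts if and only if $A\equiv B$.
\end{lemma}

\begin{proof}
Step 3 consists of rescalings, so $(N'_v)$ represents $B$. If the algorithm accepts, then $A\equiv B$ by Theorem~\ref{thm:structure}.

Now let $A\equiv B$. By the same theorem, Step 1 does not reject, and $B$ is represented by some labels $L_v\equiv M_v$. By Lemma~\ref{lem:label}, $N_v$ differs from $L_v$ by row and column scalings. So the same principal minors vanish in $N_v$ and $M_v$. By Observation~\ref{obs:cycle}, Step 2 does not reject. Equation~\eqref{eq:lambda} gives
\[
\det N'_v[S_v]=\det M_v[S_v]=\det L_v[S_v]\ne0.
\]
By Lemma~\ref{lem:rigid}, $N'_v\sim L_v$ for all $v$, and the algorithm accepts.
\end{proof}

\subsection{Time complexity}\label{sec:time}

Step 1 takes time $O(n^2)$ by Lemma~\ref{lem:tree}. Steps 2 and 3 take time $O(k_v^2)$ per node. Diagonal similarity of two irreducible $k\times k$ matrices can be tested in time $O(k^2)$. The ratios of entries along a spanning tree determine the conjugating matrix up to a scalar, and we then check all entries.

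For Step 4 we use Lemma~\ref{lem:local}. At a prime or brittle node, we test diagonal equivalence. At a circular node, we read off $w,t$ from $M_v$ by Lemma~\ref{lem:interval}. We then check that $N'_v$ is circular, say with order $\omega'$, and that it is diagonally equivalent to $C(\omega';w,t)$. This takes time $O(k_v^2)$, so the total is $O(n^2)$.

Step 4 also identifies the class of each $N'_v$, by a bit at a prime node and by a cyclic order at a circular node. We run the procedure of Section~\ref{sec:upper} on these data alone. Each of its fewer than $n$ steps takes time $O(n)$ to update the data and print the cut. This completes the proof of Theorem~\ref{thm:time}.

\section{NL-Completeness}

In this section we prove Theorem~\ref{thm:NL}. We use the fact that $\NL$ is closed under complement and under logspace Turing reductions~\cite{Imm88,Sze88}.

\paragraph{Hardness.}
Deciding whether a loopless digraph is acyclic is $\NL$-complete. By Observation~\ref{obs:cycle}, it is acyclic exactly when its adjacency matrix is PME to the zero matrix.

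\paragraph{Membership.}
We implement Algorithm 1 in a constant number of stages, each running in logarithmic space with an oracle for directed reachability. Such stages can be composed. The oracle provides strongly connected components, distances, shortest paths, and shortest cycles through a vertex. So we may again assume irreducibility. Products of polynomially many field elements can be computed in logarithmic space. This is immediate over a fixed finite field. Over $\mathbb Q$, we keep fractions unreduced and use iterated integer multiplication~\cite{HAB02}.

We first compute the canonical tree. Fix $r$. For distinct $i,j\ne r$, let $m(i,j)$ be the smallest split that contains $i,j$ and avoids $r$. It is the set reachable from $j$ in the digraph of Lemma~\ref{lem:closed} with $b=i$, whose arcs are given by explicit formulas.

A split $X$ avoiding $r$ is strong exactly when it crosses no $m(i,j)$. Indeed, suppose that $X$ crosses a split $Y$, which we may take to avoid $r$. Then $X$ crosses $m(i,j)\subseteq Y$ for any $i\in X\cap Y$ and $j\in Y\setminus X$. So it suffices to list polynomially many candidates for the strong splits.

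Let $U(i,j)$ be the union of $m(i,j)$ and all sets $m(i,l)$ that cross it. We claim that the set $X$ of leaves below any node $v$ has this form. Choose $i,j$ in different branches below $v$. If $v$ is circular, use the two branches adjacent to $e_v$ in the cyclic order. The set $m(i,j)\subseteq X$ is a union of branches at $v$. If $v$ is prime or circular, it equals $X$, and nothing crosses it. If $v$ is brittle, it consists of two branches, and $m(i,l)$ crosses it for every $l$ in any other branch below $v$. Moreover, every $m(i,l)$ that crosses it lies inside $X$, because $X$ is strong. Thus $U(i,j)=X$ in all cases. Testing which of the sets $U(i,j)$ are strong splits gives $T(A)$.

The labels come from~\eqref{eq:label}. The two-element cuts of a label form an empty graph, a complete graph or a cycle, which gives its type and cyclic order. Unrolling~\eqref{eq:lambda} writes $\lambda(e_v)$ as the product of $\mu_u$ over those nodes $u$ at or below $v$ for which the path from $v$ to $u$ leaves each node $x$ by an edge of $S_x$. The minors in Step 2, the entries of $C(\omega';w,t)$, and the conjugating matrices of Section~\ref{sec:time} are also iterated products. So every step of Algorithm 1 can be carried out. This proves Theorem~\ref{thm:NL}.

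\appendix

\section{Proof of Lemma~\ref{lem:interval}}\label{app:interval}

The statement about the pattern of zeros is closely related to Cunningham's classification of brittle and semibrittle digraphs~\cite{Cun82}. We give a direct proof. For disjoint sets, write $I\to J$ if $M[I,J]\ne0$. The support of a rank-one matrix is a rectangle, which gives the following rule:
\[
\text{if $X$ is an interval, $I,I'\subseteq X$, $J,J'\subseteq\comp X$, $I\to J$ and $I'\to J'$, then $I\to J'$.}
\]
Call a partition into consecutive intervals $I_1,\dots,I_s$, with $s\ge3$, a \emph{tour} if $I_1\to I_2\to\dots\to I_s\to I_1$.

\paragraph{Refining a tour.}
We show that dividing one interval of a tour gives another tour. First let $1,2,3,4$ denote four consecutive intervals such that $(1,2,3\cup4)$ is a tour. By irreducibility, some arc enters and some arc leaves each interval. We apply the rule repeatedly.
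\begin{itemize}
\item Consider an arc entering $3$. If $4\to3$, then $1\to2$ gives $1\to3$. If $1\to3$, then $2\to3\cup4$ gives $2\to3$. So in every case $2\to3$.
\item Consider an arc leaving $4$. If $4\to3$, then $1\to2$ gives $4\to2$. If $4\to2$, then $3\cup4\to1$ gives $4\to1$. So in every case $4\to1$.
\item If $3\to2$, then $4\to1$ gives $3\to1$. So in every case $3\to4\cup1$. If $1\to4$, then $2\to3$ gives $2\to4$. So in every case $2\cup3\to4$. The rule with $X=2\cup3$ now gives $3\to4$.
\end{itemize}
To divide $I_s$ in a longer tour, apply this to the two tours $(I_1,\,I_2\cup\dots\cup I_{s-1},\,I_s)$ and $(I_1\cup\dots\cup I_{s-2},\,I_{s-1},\,I_s)$.

Thus, if $\omega$ or its reverse has a tour, we can refine it to singletons. Then $M[i,i+1]\ne0$ for all $i$, in that direction.

\paragraph{The case without a tour.}
Suppose that neither direction has a tour. For any partition into three intervals, the relation $\to$ is strongly connected and has no directed triangle. It is therefore symmetric, and some two of the intervals are not joined. In particular, no three indices are pairwise joined in $G_M$.

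Let $i\to j$. Let $J$ be the interval from $i+1$ to $j$, and let $J'$ be the interval from $j$ to $i-1$. Then $J\to i$. This follows from irreducibility if $\comp J=\{i\}$, and from the symmetry above otherwise. Likewise $J'\to i$. Take an arc $j\to c$. If $c\neq i$, then $c$ lies outside $J$ or outside $J'$, and the rule for that interval gives $j\to i$. So $G_M$ is symmetric, and we regard it as a connected triangle-free undirected graph.

Suppose that it has two disjoint edges, with endpoints $a,b,c,d$ in cyclic order. Up to rotation they are $ab,cd$ or $ac,bd$. In the first case the rule gives the edges $ac,bd$. From $ac,bd$ it gives $ab$ and $bc$, and hence a triangle. So there are no two disjoint edges, and $M$ is a star.

\paragraph{The entries.}
Suppose that all entries $M[i,i+1]$ are nonzero, and define $w,t$ as in the statement. We have
\[
\frac{M[i-1,j]}{w_{i-1}}=t_i\,\frac{M[i,j]}{w_i}\qquad(j\ne i-1,i).
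\]
For $j=i+1$ this is the definition of $t_i$. For other $j$ it is the vanishing of the minor with rows $i-1,i$ and columns $i+1,j$. Induction on $|(i,j)_\omega|$ now gives $M=C(\omega;w,t)$. \qed

\section{Proof of Lemma~\ref{lem:sort}}\label{app:sort}

We first show that a permutation $\sigma=\sigma_1\cdots\sigma_m$ of $[m]$, with $m\ge3$ and $\sigma_1\notin\{2,3\}$, can be sorted by at most $m-2$ reversals. The induction, which moves the largest entry to the end, follows Bafna and Pevzner~\cite{BP96}. If $\sigma_1=1$, apply selection sort to the other entries. Otherwise $4\le\sigma_1\le m$, and one of the following cases applies.
\begin{enumerate}
\item $\sigma_1<m$. Move $m$ to the end with at most one reversal. The first entry is unchanged, so induction applies to the first $m-1$ entries.
\item $\sigma_1=m$ and $\sigma_m\notin\{2,3\}$. Reverse the whole list, and apply induction to the first $m-1$ entries.
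\item $\sigma_1=m$, $\sigma_m\in\{2,3\}$ and $m+1-\sigma_m\ge4$. The mirror image $\sigma'_i=m+1-\sigma_{m+1-i}$ needs the same number of reversals, and it falls under the first case.
\item $m=4$ and $\sigma\in\{4123,4312,4132,4213\}$. One reversal gives $4321$, $1432$ or $1243$, and a second one sorts.
\item $m=5$, $\sigma_1=5$ and $\sigma_5=3$. At most one exchange of adjacent entries gives $52143$ or $54123$. These are sorted by $52143\to12543\to12345$ and $54123\to54321\to12345$.
\end{enumerate}
This recursion finds the reversals in time $O(m^2)$.

Now name the points $0,1,\dots,k-1$ along $\omega'$, and let $x\ne y$ be the neighbours of $0$ in $\omega$. We may read $\omega$ from $0$ in either direction, and we may replace every name $z\neq 0$ by $k-z$. This gives four permutations of $[k-1]$, with first entries $x$, $y$, $k-x$ and $k-y$. Sorting any one of them turns $\omega$ into $\omega'$ or its reverse.

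If all four first entries lie in $\{2,3\}$, then $\{x,y\}=\{k-x,k-y\}=\{2,3\}$, and so $k=5$. For $k\ne5$, one of the four permutations is therefore sorted by at most $k-3$ reversals. For $k=5$, selection sort uses at most three. Finally, reversing an interval of size $k-1$ only reverses the whole cyclic order. That operation commutes with interval reversals, so such steps can be omitted. \qed

\end{document}
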